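\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\mathsf{w}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pa}{par}
\DeclareMathOperator{\inn}{in}
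\DeclareMathOperator{\out}{out}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{conj}[Thm]{Conjecture}
\newtheorem{Qu}[Thm]{Question}
\newtheorem*{ThmIntro}{Theorem}
\theoremstyle{remark}
\newtheorem{Bem}[Thm]{Remark}
\newtheorem{example}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}

\title{Odd cohomology of the Calogero--Moser spaces of $G(r,p,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 16S35, 20F55, 14F25, 17B67}
\keywords{complex reflection groups, Calogero--Moser spaces, Clifford theory, McKay quiver, skew group rings, quiver varieties}

\begin{document}

\begin{abstract}
The Calogero--Moser space $\cZ_c(W)$ of a complex reflection group $W \subseteq \GL(V)$ is the spectrum of the centre of a deformation of the skew group ring $\CC[V\oplus V^*]*W$. Bonnaf\'e and Rouquier conjectured that it has no odd cohomology, and that its even cohomology can be read off from the Calogero--Moser families. We show that both statements are false, and so is their equivariant refinement.

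We first give, for each group $G(r,p,n)$ with $p<r$ and $n\geq 9$, an explicit parameter with $H^7(\cZ_c)\neq 0$. For $p=1$ it is enough that $n \geq 7$, so the Weyl group $B_7$ is a counterexample. We then turn to equal parameters. An exact formula for weight polynomials shows that for $B_n$, $D_n$ and $G(r,r,n)$, $r \geq 2$, the odd cohomology has dimension at least $|\Irr(W)|^{1-o(1)}$ as $n\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

In 2002 Etingof and Ginzburg \cite{EG} attached to a complex reflection group $W\subseteq \GL(V)$ a family of deformations $\bH_c(W)$ of the skew group ring $\CC[V\oplus V^*]*W$. The spectrum $\cZ_c(W)$ of the centre of $\bH_c(W)$ is the Calogero--Moser space of $W$, a deformation of $(V\oplus V^*)/W$. They proved a multiplicative McKay correspondence for it: if $\cZ_c(W)$ is smooth, then its odd cohomology vanishes and its even cohomology is an associated graded ring of the centre of $\CC W$ \cite[Thm.~1.8]{EG}.

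Smoothness is rare, however. For instance, it never occurs for the Weyl groups $D_n$, $n \geq 4$, see \cite{GoBaby}. Bonnaf\'e and Rouquier \cite{BR} proposed an extension of the theorem to all $W$ and all $c$. Their Conjecture COH says that the odd cohomology still vanishes, and that the even cohomology is obtained by replacing the centre of $\CC W$ by the span of the idempotents of the Calogero--Moser families. Their Conjecture ECOH is a $\CC^*$-equivariant refinement. Both hold for $c=0$ and in rank one \cite{BR}, and Bonnaf\'e and Shan \cite{BoS} proved ECOH for smooth $\cZ_c(W)$. To our knowledge no counterexample has been given.

We show that the conjectures fail throughout the infinite series $G(r,p,n)$, $r \geq 2$, once $n$ is large enough:

\begin{ThmIntro} (Theorems \ref{Thm:unequal} and \ref{Thm:equal} give the precise bounds.)
\begin{enumerate}[leftmargin=*]
\item Let $W=G(r,p,n)$ with $p<r$. Suppose that $n\geq 9$, or that $p=1$ and $n\geq 7$. Then $H^7(\cZ_c(W))\neq 0$ for an explicit parameter $c$. For $W=B_7$ one can take $c=1$ on the conjugates of the transpositions and $c=2$ on the sign changes.
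\item Let $W=G(r,r,n)$ with $r\geq 2$ fixed (for instance $W=D_n$), or let $W=B_n$ and $r=2$. Let $c$ be a nonzero constant. Then
$$\dim H^{\odd}(\cZ_c(W))\ \geq\ \exp\Big(\big(\pi\sqrt{2r/3}-o(1)\big)\sqrt n\Big) \qquad (n\to\infty)\ .$$
\end{enumerate}
In case (1), and in case (2) for all large $n$, both parts of Conjecture COH fail, and Conjecture ECOH fails.
\end{ThmIntro}

Since $\log|\Irr(W)|\sim\pi\sqrt{2rn/3}$, the bound in (2) is $|\Irr(W)|^{1-o(1)}$. Also, $D_n$ has only one class of reflections. So the conjectures cannot be saved by restricting to Weyl groups, to equal parameters, or to generic parameters.

Our passage from $G(r,1,n)$ to $G(r,p,n)$ parallels the computation of its McKay quiver by Buchweitz, Faber, Ingalls and Lewis \cite{BFIL}. They analyse $G(r,1,n)$ by restriction to $G(r,1,n-1)\times\mu_r$, descend to $G(r,p,n)$ by Clifford theory, and replace skew group rings by their Lusztig algebras, which live on the McKay quiver. These steps have known analogues for $\bH_c$, see \cite{EG,Bel}. They identify $\cZ_c(G(r,p,n))/\mu_p$ with a moduli space of framed modules over a deformed Lusztig algebra of $\mu_r$. This space is singular where simple modules of vertices split off, and we find the odd cohomology by keeping track of these summands.

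For (1) we arrange that one vertex simple can split off only once. Then Nakajima's Hecke correspondence \cite{Na98} detects more classes on an exceptional locus than can come from the ambient space or from the base. For (2) we invert the contributions of all strata at once by the Demazure character formula, and estimate the resulting series.

We should point out two related results. The alternating sum in Lemma \ref{Lem:inversion} is a level one instance of the bosonic formulas of Schilling and Shimozono \cite{SS}. Generating series for Euler characteristics of the closely related Hilbert schemes of points on $\CC^2/\mu_r$ were determined by Gyenge, N\'emethi and Szendr\H{o}i \cite{GNS}.

\subsection{Plan of the paper} Section \ref{Sec:prelim} contains the conjectures, the reduction from $G(r,p,n)$ to $G(r,1,n)$ (Lemma \ref{Lem:Clifford}) and a lemma on weight polynomials. In Section \ref{Sec:Lusztig} we set up the deformed Lusztig algebra and state the results on its moduli spaces that we take from the literature. Part (1) of the theorem is proved in Section \ref{Sec:unequal}, with $B_7$ worked out in Example \ref{Ex:B7}. Section \ref{Sec:equal} does not depend on Section \ref{Sec:unequal}. There we compute the weight polynomials (Theorem \ref{Thm:weight}) and deduce part (2).

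\section{Preliminaries}\label{Sec:prelim}

Varieties are complex and carry their reduced structure. Cohomology is singular cohomology, with rational coefficients unless indicated otherwise.

\subsection{Calogero--Moser spaces}
Let $W\subseteq\GL(V)$ be a finite reflection group and $c$ a conjugation invariant complex function on its reflections. The algebra $\bH_c(W)$ is the quotient of $T(V\oplus V^*)*W$ by the relations
$$[x,x']=[y,y']=0\ ,\qquad [y,x]=\sum_{s}c(s)\langle s(y)-y,x\rangle\, s$$
for $x,x'\in V^*$ and $y,y'\in V$, where $s$ runs over the reflections. For the filtration with $V \oplus V^*$ in degree one we have $\gr \bH_c(W)=\CC[V\oplus V^*]*W$ and $\gr Z(\bH_c(W))=\CC[V\oplus V^*]^W$, see \cite[Thm.~1.3 and \S 3]{EG}. We put $\cZ_c(W)=\Spec Z(\bH_c(W))$. Multiplying $c$ by a nonzero scalar does not change this variety.

The grading with $\deg V^*=1$ and $\deg V=-1$ gives an action of $\CC^*$ on $\cZ_c(W)$ with finitely many fixed points. Baby Verma modules define a surjection from $\Irr(W)$ onto the set of fixed points, see \cite{GoBaby,BR}. Its fibres are the \emph{Calogero--Moser families}. For each family add up the central idempotents of its members, and let $\mathcal B_c\subseteq Z(\CC W)$ be the span of these sums. The algebra $\mathcal B_c$ inherits the filtration of $\CC W$ in which $w$ has degree $\dim V-\dim V^w$.

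\begin{conj}[Bonnaf\'e--Rouquier \cite{BR}, see also \cite{BoS}] \label{Conj} For all $W$ and $c$:
\begin{enumerate}[leftmargin=5em]
\item[(COH1)] $H^{\odd}(\cZ_c(W),\CC)=0$.
\item[(COH2)] $H^{2\bullet}(\cZ_c(W),\CC)\cong\gr\mathcal B_c$ as graded algebras.
\item[(ECOH)] $H^{\odd}_{\CC^*}(\cZ_c(W),\CC)=0$, and $H^{2\bullet}_{\CC^*}(\cZ_c(W),\CC)$ is isomorphic to the Rees algebra of $\mathcal B_c$ as a graded algebra over $H^{2\bullet}_{\CC^*}(\mathrm{pt},\CC)=\CC[\hbar]$.
\end{enumerate}
\end{conj}

\begin{lemma}\label{Lem:allfail}
If $H^{\odd}(\cZ_c(W))\neq 0$, then all three statements fail for $(W,c)$.
\end{lemma}

\begin{proof}
The Euler characteristic of $\cZ_c(W)$ is the number of fixed points, that is, $\dim\mathcal B_c$. Hence $\dim H^{\even}=\dim\mathcal B_c+\dim H^{\odd}$, and (COH2) fails. A Rees algebra has no $\hbar$-torsion, so by the Gysin sequence (ECOH) implies (COH1).
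\end{proof}

\subsection{Clifford theory for $G(r,p,n)$}
From now on $r\geq 2$, the integer $p$ divides $r$, and $\zeta=e^{2\pi i/r}$. The group $\sfG=G(r,1,n)$ consists of the monomial $n\times n$ matrices with nonzero entries in $\mu_r$. Those whose nonzero entries have product in $\mu_{r/p}$ form the normal subgroup $\sfH=G(r,p,n)$, and $\sfG/\sfH\cong\mu_p$. In particular, $B_n=G(2,1,n)$ and $D_n=G(2,2,n)$.

For $n \geq 2$ a parameter for $\sfG$ is a tuple $c=(a;c_1,\ldots,c_{r-1})$. Here $a$ is the value on the transpositions and $c_l$ is the value on $\mathrm{diag}(1,\ldots,1,\zeta^l)$. The latter reflection lies in $\sfH$ if and only if $p\,|\,l$. The following is well known, cf.~\cite{Bel}.

\begin{lemma}\label{Lem:Clifford}
Suppose that $c_l=0$ whenever $p\nmid l$, and write $c$ also for the restriction to $\sfH$. Then $\cZ_c(\sfG)=\cZ_c(\sfH)/\mu_p$. Thus $\dim H^k(\cZ_c(\sfH))\geq\dim H^k(\cZ_c(\sfG))$ for all $k$.
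\end{lemma}

\begin{proof}
The algebra $\bH_c(\sfH)$ is a subalgebra of $\bH_c(\sfG)$. It is normalized by $\sfG$, and together with $\sfG$ it generates $\bH_c(\sfG)$. So $Z(\bH_c(\sfH))^{\sfG/\sfH}\subseteq Z(\bH_c(\sfG))$. Both sides have associated graded ring $\CC[V\oplus V^*]^{\sfG}$, so they are equal. It follows that $H^k(\cZ_c(\sfG))=H^k(\cZ_c(\sfH))^{\mu_p}$.
\end{proof}

\subsection{Weight polynomials}
For a variety $X$ and a closed subset $A$, Deligne's weight filtration \cite{Del} defines
$$\wt(X,A)=\sum_{k,l}(-1)^k\dim\gr_l H^k(X,A)\,t^{l/2}\ ,\qquad \wt(X)=\wt(X,\emptyset)\ .$$
The long exact sequence of the pair gives $\wt(X)=\wt(A)+\wt(X,A)$. The value of $\wt(X)$ at $t=1$ is the Euler characteristic, and the sum of the absolute values of its coefficients is at most $\dim H^*(X)$. By the \emph{Poincar\'e polynomial} of a space without odd cohomology we mean $\sum_k\dim H^{2k}\,t^k$.

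\begin{lemma}\label{Lem:LH}
Let $\varphi:Y\to Z$ be a proper morphism, where $Y$ is smooth and $H^*(Y)$ is generated by Chern classes of algebraic vector bundles. Let $A\subseteq X\subseteq Z$ be closed subsets with $X\setminus A$ connected. Suppose that for all $z\in X\setminus A$ the restriction $H^*(Y)\to H^*(\varphi^{-1}(z))$ is onto, and that all these fibres have the same Poincar\'e polynomial $F$. Then
$\wt(\varphi^{-1}X,\varphi^{-1}A)=F\cdot\wt(X,A)$.
\end{lemma}

\begin{proof}
Let $K_z$ be the kernel of the restriction map. By proper base change, $K_z\subseteq K_{z'}$ for $z'$ near $z$. The dimensions agree, so $K_z$ is independent of $z\in X\setminus A$. Choose a graded complement $C$. It is a Hodge substructure, because $H^{2k}(Y)$ is a sum of copies of $\QQ(-k)$. Let $\jmath:X\setminus A\to X$ be the inclusion. The classes in $C$ define a map $C\otimes \jmath_!\QQ\to R\varphi_*\varphi^*\jmath_!\QQ$ on $X$, which is an isomorphism on stalks. Hence the cup product
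$$C\otimes H^*(X,A)\longrightarrow H^*(\varphi^{-1}X,\varphi^{-1}A)$$
is bijective. It is a morphism of mixed Hodge structures, and the claim follows.
\end{proof}

\section{Deformed Lusztig algebras}\label{Sec:Lusztig}

\subsection{Construction}
The McKay quiver of $\mu_r\subseteq\SL(2,\CC)$ has vertex set $\ZZ/r$ and arrows $x_i:i\to i+1$ and $y_i:i+1\to i$. The Lusztig algebra $(\End_{\CC}(\CC\mu_r)\otimes\CC[x,y])^{\mu_r}$ is its path algebra modulo the relations $x_{i-1}y_{i-1}=y_ix_i$, see \cite[Section 6]{BFIL}. We deform these relations and add a vertex $\infty$ with arrows $\iota:\infty\to 0$ and $\kappa:0\to\infty$.

\begin{defi}
Let $\lambda\in\CC^{\ZZ/r}$. A \emph{$\lambda$-module} is a finite dimensional representation $M$ of the enlarged quiver with $\dim M_\infty\leq 1$ and
$$x_{i-1}y_{i-1}-y_ix_i+\delta_{i0}\,\iota\kappa=\lambda_i\quad\text{on }M_i\ ,\qquad i\in\ZZ/r\ .$$
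It is \emph{framed} if $M_\infty=\CC$ and \emph{unframed} if $M_\infty=0$. Its \emph{dimension} is the vector $(\dim M_i)_{i\in\ZZ/r}$.
\end{defi}

Put $\widetilde M_i=M_{i-1}\oplus M_{i+1}$, with an extra summand $M_\infty$ if $i=0$. The arrows at $i$, with the sign above, give maps $\out_i:M_i\to\widetilde M_i$ and $\inn_i:\widetilde M_i\to M_i$. The relation then reads $\inn_i\out_i=\lambda_i$.

Let $\alpha_i$ be the standard basis of $\ZZ^{\ZZ/r}$ and $\one=\sum_i\alpha_i$. We use the symmetric form with $(\beta,\beta)=\sum_i(\beta_i-\beta_{i+1})^2$, and we set
$$N(v)=v_0-\tfrac12(v,v)\ ,\qquad \nu_i(v)=\delta_{i0}+v_{i-1}+v_{i+1}-2v_i\ .$$
Thus $\nu_i(v)=\dim\widetilde M_i-2\dim M_i$ for a framed module of dimension $v$, and
\begin{equation}\label{Eq:N}
N(v-\beta)=N(v)-\nu(v)\cdot\beta-\tfrac12(\beta,\beta)\ .
\end{equation}

Let $Z_\lambda(v)$ be the affine quotient of the variety of framed $\lambda$-modules of dimension $v$ by $\prod_i\GL(v_i)$. Its points are the isomorphism classes of semisimple modules.

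\begin{prop}[{\cite[\S 11]{EG}, \cite[\S 3]{GoQuiver}, \cite{Mar}}]\label{Prop:EG}
Let $n\geq 2$ and $a\neq 0$. Then $\cZ_c(G(r,1,n))\cong Z_\lambda(n\one)$, where
\begin{equation}\label{Eq:lambda}
\lambda_i=a\,\delta_{i0}+\frac1r\sum_{l=1}^{r-1}(\zeta^l-1)\zeta^{il}c_l\ .
\end{equation}
\end{prop}

\begin{Bem}
The isomorphism is given by restriction to $G(r,1,n-1)\times\mu_r$, and this explains \eqref{Eq:lambda} in our normalization. Take an $\bH_c(\sfG)$-module that affords the regular representation. Let $M_i$ be the subspace on which $G(r,1,n-1)$ acts trivially and $\zeta\in\mu_r$ acts by $\zeta^i$. It has dimension $n$. The last coordinate vectors $x\in V^*$ and $y\in V$ shift $i$ by one, in opposite directions. The sum of the nondiagonal reflections that move the last coordinate is zero on $M_i$ for $i\neq0$, and is $-r$ plus an operator of rank one on $M_0$. So $[y,x]$ acts on $M_i$ by $r\lambda_i$, up to a term of rank one at $i=0$.
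\end{Bem}

For $r=2$ we get $\lambda=(a-c_1,c_1)$. In general, \eqref{Eq:lambda} is a bijection between parameters and vectors $\lambda$, with $a=\lambda\cdot\one$. The hypothesis of Lemma \ref{Lem:Clifford} holds if and only if $i\mapsto\lambda_i-a\delta_{i0}$ has period $r/p$.

Let $s_i\beta=\beta-(\beta,\alpha_i)\alpha_i$, and define $s_i\lambda$ by $(s_i\lambda)\cdot\beta=\lambda\cdot s_i\beta$. Put $s_i*v=v+\nu_i(v)\alpha_i$. Then $N(s_i*v)=N(v)$ and $\nu(s_i*v)\cdot\beta=\nu(v)\cdot s_i\beta$.

\begin{prop}[Reflection functors, {\cite[Lemma 2.2]{CBdec}, \cite{Maf}}]\label{Prop:reflection}
If $\lambda_i\neq 0$, then $Z_\lambda(v)\cong Z_{s_i\lambda}(s_i*v)$.
\end{prop}

\subsection{Stable modules}
A framed module is \emph{stable} if it has no nonzero unframed submodule. The stable modules of dimension $v$ have a smooth fine moduli space $Y_\lambda(v)$, which is projective over $Z_\lambda(v)$, see \cite{King,Na98}. We denote its tautological bundles by $\cV_i$, and we put $Y_\lambda(v)=\emptyset$ if $v$ has a negative entry. Define polynomials $P_N(t)$ by $P_N=0$ for $N<0$ and
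\begin{equation}\label{Eq:P}
\sum_{N\geq0}P_N(t)z^N=\prod_{k\geq1}\frac{1}{(1-t^{k-1}z^k)(1-t^kz^k)^{r-1}}\ .
\end{equation}

\begin{prop}\label{Prop:smooth}
The variety $Y_\lambda(v)$ is nonempty if and only if $N(v)\geq0$. Its cohomology ring is generated by the classes $\ch_l(\cV_i)$ with $i \in \ZZ/r$ and $l\geq1$, and its Poincar\'e polynomial is $P_{N(v)}$.
\end{prop}

For $\lambda=0$ the generation statement is the theorem of McGerty and Nevins \cite{MN}, and the other two can be found in \cite{FM}. They carry over to all $\lambda$, since restriction from the family over the line $\CC\lambda$ to any of its fibres is an isomorphism on cohomology, see \cite[\S 4]{Na94} and \cite[Appendix B]{HLV}.

\begin{lemma}\label{Lem:free}
The classes $\ch_l(\cV_i)$, $l\geq1$, satisfy no polynomial relation in $H^{2d}(Y_\lambda(v))$ if $2d\leq N(v)$.
\end{lemma}

\begin{proof}
One factor of \eqref{Eq:P} is $(1-z)^{-1}$. The others are $(1-t^lz^{l'})^{-1}$ with $l'\leq 2l$, and there are $r$ of them for each $l\geq1$. So for $N\geq2d$ the coefficient of $t^d$ in $P_N$ equals that in $\prod_{l\geq1}(1-t^l)^{-r}$. This is the number of monomials of degree $2d$ in the generators.
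\end{proof}

\subsection{Composition factors}
We call $\lambda$ \emph{dominant} if it is nonzero and all $\lambda_i$ are real and nonnegative. In this case we put $I=\{i:\lambda_i=0\}$, a union of Dynkin diagrams of type $A$. For $i\in I$ there is an unframed simple module $S_i$ of dimension $\alpha_i$.

\begin{lemma}\label{Lem:factors}
Let $\lambda$ be dominant and let $M$ be a framed module of dimension $v$. Then $M$ has one framed composition factor $M^\flat$, and the others are of the form $S_i$ with $i\in I$. If $S_i$ occurs $\beta_i$ times, then $N(v-\beta)\geq0$ and $\nu_i(v-\beta)\geq0$ for all $i\in I$.
\end{lemma}

\begin{proof}
Taking traces shows that an unframed module of dimension $\beta'$ has $\lambda\cdot\beta'=0$. So it is supported on $I$ and is a module over the preprojective algebra of $I$. This algebra is finite dimensional and graded by path length, so its simple modules are the $S_i$. The module $M^\flat$ is stable, whence $N(v-\beta)\geq0$. For $i\in I$ it has neither a submodule nor a quotient $S_i$. Thus $\out_i$ is injective and $\inn_i$ is surjective for $M^\flat$, and $\nu_i(v-\beta)$ is the dimension of $\ker\inn_i/\im\out_i$.
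\end{proof}

For $\beta,\gamma\in\NN^I$ let $\mathfrak L(\beta,\gamma)$ be the Lagrangian Nakajima quiver variety of the diagram $I$ with dimension vector $\beta$ and framing $\gamma$. It is homotopy equivalent to the smooth quiver variety containing it, so by \cite{MN} its cohomology is generated by tautological classes. The \'etale local description of quiver varieties gives the following.

\begin{prop}[{\cite[\S 3.3]{Na01}, \cite[\S 4]{CBnorm}, \cite[\S 3]{BeS}}]\label{Prop:fibre}
In the situation of Lemma \ref{Lem:factors}, the fibre of $Y_\lambda(v)\to Z_\lambda(v)$ over $M^\flat\oplus\bigoplus_iS_i^{\beta_i}$ is isomorphic to $\mathfrak L(\beta,\gamma)$, where $\gamma_i=\nu_i(v-\beta)$. For $i\in I$ the bundle $\cV_i$ restricts to the sum of the $i$-th tautological bundle and a trivial bundle. In particular, $H^*(Y_\lambda(v))$ maps onto the cohomology of the fibre.
\end{prop}

\section{Calogero--Moser spaces with unequal parameters}\label{Sec:unequal}

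In this section $p<r$. We fix $n\geq2$ and an integer $m\geq1$ with
\begin{equation}\label{Eq:range}
n\leq 2m+3\ \text{ if } p=1\ ,\qquad n\leq 2m+1\ \text{ if } p>1\ .
\end{equation}

\subsection{The parameter}\label{Sub:parameter}
Let $d=r/p\geq2$. Define $u:\ZZ\to\RR$ by
$$u_1=0\ ,\qquad u_2=m\ ,\qquad u_i=1/i\quad(3\leq i\leq d)\ ,$$
by $u_{i+d}=u_i$ for $1\leq i\leq r-d$, and by $u_{i+r}=u_i+1$ for all $i$. Put $\lambda^{0}_i=u_{i+1}-u_i$, and let $c^{(m)}$ be the parameter corresponding to $\lambda^0$ under \eqref{Eq:lambda}. It has $a=1$. The function $i \mapsto \lambda^0_i-\delta_{i0}$ has period $d$, so Lemma \ref{Lem:Clifford} applies to $c^{(m)}$. For $r=2$ we have $c^{(m)}=(1;m)$.

\begin{lemma}\label{Lem:once}
There are a dominant $\lambda$, a dimension vector $v$ and a vertex $q\in I$ with the following properties:
\begin{enumerate}[(a)]
\item $\cZ_{c^{(m)}}(G(r,1,n))\cong Z_\lambda(v)$, $N(v)=n$ and $\nu_q(v)=m$.
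\item $S_q$ occurs at most once among the composition factors of a framed $\lambda$-module of dimension $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The positive real roots of the cycle are the $\alpha_i+\cdots+\alpha_{j-1}$ with $i<j$ and $r\nmid j-i$. For real $\lambda$ with $\lambda\cdot\one=1$ consider those orthogonal to $\lambda$. Let $\Delta_\lambda$ be the set of the ones among them that are not a sum of two others.

The root above pairs with $\lambda^0$ to $u_j-u_i$. So $\Delta_{\lambda^0}$ corresponds to the pairs $i<j$ of consecutive elements of a level set of $u$. Up to translation by $r\ZZ$, the level sets are $\{i+ld: 0\leq l<p\}$ for $3\leq i\leq d$, and
$$\{2-mr+ld: 0\leq l<p\}\cup\{1+ld: 0\leq l<p\}\ .$$
For the pair $(2-mr+(p-1)d,\,1)$ the root contains $\alpha_0$ exactly $m$ times. For all other pairs it does not contain $\alpha_0$. Since $\nu(n\one)\cdot\beta=\beta_0$, the linear form $\nu(n\one)$ takes the value $m$ on one element of $\Delta_{\lambda^0}$ and vanishes on the others. If $p=1$, there are no others.

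Now start from $(\lambda^0,n\one)$ and reflect at a vertex with $\lambda_i<0$ as long as there is one. Each step lowers the finite number of positive real roots on which $\lambda$ is negative, so we arrive at a pair $(\lambda,v)$ with $\lambda$ dominant. At each step $s_i$ maps $\Delta_\lambda$ onto $\Delta_{s_i\lambda}$, since it permutes the positive real roots other than $\alpha_i$. At the end $\Delta_\lambda=\{\alpha_i:i\in I\}$. Hence $\nu_q(v)=m$ for one $q\in I$ and $\nu_i(v)=0$ for $i\in I\setminus\{q\}$, and $I=\{q\}$ if $p=1$. Propositions \ref{Prop:EG} and \ref{Prop:reflection} now give (a).

Let $\beta\in\NN^I$ with $\beta_q\geq2$. As $\beta$ vanishes at some vertex, we have $(\beta,\beta)\geq\sum_i|\beta_i-\beta_{i+1}|\geq 2\beta_q\geq4$. If $p=1$, then even $(\beta,\beta)=2\beta_q^2\geq8$. By \eqref{Eq:N} and \eqref{Eq:range} we get $N(v-\beta)<0$, and (b) follows from Lemma \ref{Lem:factors}.
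\end{proof}

We keep these $\lambda,v,q$ and write $Z=Z_\lambda(v)$, $Y=Y_\lambda(v)$ and $Y'=Y_\lambda(v-\alpha_q)$. The tautological bundles of $Y'$ are denoted by $\cV'_i$. Note that $N(v-\alpha_q)=n-m-1$.

\subsection{Splitting off a simple module}
Call a framed module \emph{$q$-semistable} if each of its unframed submodules vanishes at $q$. This is King's semistability \cite{King} for the weight with $\theta_q=1$, $\theta_\infty=-v_q$ and all other entries zero. Let $X$ be the corresponding moduli space for the dimension $v$. Stable modules are $q$-semistable, so we have projective morphisms $Y\to X\to Z$.

The dimension of $M^\flat_i$ is the rank of the matrix of invariant functions $(\kappa\, \omega\, \omega'\iota)$, where $\omega'$ runs over the paths from $0$ to $i$ and $\omega$ over the paths from $i$ to $0$. So it is lower semicontinuous on $Z$. Hence the modules with a composition factor $S_q$ form a closed subset $L\subseteq Z$. Let $E\subseteq X$ be its preimage.

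Every module over $Z\setminus L$ is $q$-semistable, so $X\setminus E\to Z\setminus L$ is an isomorphism. By proper base change $H^*(Z,L)\cong H^*(X,E)$, and we obtain exact sequences
\begin{equation}\label{Eq:MV}
H^{2k}(X)\oplus H^{2k}(L)\longrightarrow H^{2k}(E)\longrightarrow H^{2k+1}(Z)\ .
\end{equation}

\begin{lemma}\label{Lem:Hecke}
There are a $\PP^{m+1}$-bundle $B\to Y'$ and a morphism $f:B\to Y$ with the following properties, where pullbacks from $Y'$ are left implicit:
\begin{enumerate}[(a)]
\item $f^*\cV_i=\cV_i'$ for $i\neq q$, and $f^*\cV_q$ is an extension of $\mathcal O_B(-1)$ by $\cV'_q$.
\item The composite $B\to Y\to X$ defines a map $g:B\to E$, and $B\to E\to L$ factors through $Y'$.
\item The bundles $\cV'_q$ and $\mathcal O_B(-1)$ are pullbacks under $g$ of vector bundles on $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M'\in Y'$. Lemma \ref{Lem:once}(b), applied to $M'\oplus S_q$, shows that $S_q$ is not a composition factor of $M'$. So $\out'_q$ is injective and $\inn'_q$ is surjective. Thus $\ker\inn_q'/\im\out_q'$ is a vector bundle on $Y'$ of rank $\nu_q(v-\alpha_q)=m+2$. Let $B$ be its bundle of lines; this is the Hecke correspondence of \cite{Na98}.

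Given $M'$ and a line, let $M_q\subseteq\ker\inn'_q$ be the preimage of the line. Let $\out_q$ be the inclusion into $\widetilde M'_q$, let $\inn_q=\out'_q\inn'_q$, and keep the rest of $M'$. Then $\inn_q\out_q=0$ and $\out_q\inn_q=\out'_q\inn'_q$, so we get a $\lambda$-module $M$ with an exact sequence
$$0\to M'\to M\to S_q\to0\ .$$
An unframed submodule of $M$ meets $M'$ trivially, so it is zero or isomorphic to $S_q$. The second case is impossible because $\out_q$ is injective. Hence $M$ is stable. This defines $f$ and proves (a). The semisimplification of $M$ is that of $M'\oplus S_q$, which proves (b).

A polystable module in $X$ is the sum of one framed $\theta$-stable module and of unframed ones that vanish at $q$. Its stabilizer therefore acts trivially on $M_q$. By Kempf's descent lemma, see \cite[Thm.~10.3]{Alp}, the spaces $M_q$ descend to a vector bundle $\mathcal U$ on $X$ whose pullback to $Y$ is $\cV_q$. The paths from $\infty$ to $q$ give sections of $\mathcal U$. At a module $M$ they span $M^\circ_q$, where $M^\circ$ is the submodule generated by $M_\infty$.

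The kernel of $M^\circ\to M^\flat$ is an unframed submodule of $M$. If $M$ is $q$-semistable, it vanishes at $q$, so $\dim M^\circ_q=\dim M_q^\flat$. Over $E$ this number is $v_q-1$, by Lemma \ref{Lem:once}(b). So the sections span a subbundle $\mathcal K\subseteq\mathcal U|_E$ of corank one. For $M$ coming from $B$ we have $M^\circ\subseteq M'$, and comparing dimensions gives $M^\circ_q=M'_q$. Thus $g^*\mathcal K=\cV_q'$ and $g^*(\mathcal U|_E/\mathcal K)=\mathcal O_B(-1)$.
\end{proof}

\subsection{The cohomology}
We write $\pa(k)$ for the number of partitions of $k$.

\begin{Thm}\label{Thm:unequal}
Let $p<r$, let $m$ and $n$ satisfy \eqref{Eq:range}, and let $c=c^{(m)}$. If $1 \leq k\leq m+1$ and $n\geq m+2k-1$, then
$$\dim H^{2k+1}\big(\cZ_c(G(r,p,n))\big)\ \geq\ \pa(0)+\pa(1)+\cdots+\pa(k-1)-\pa(k)\ .$$
In particular, $H^7(\cZ_c(G(r,p,n)))\neq0$ for $c=c^{(n-5)}$ if $n\geq9$, or if $p=1$ and $n\geq7$.
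\end{Thm}

\begin{proof}
By Lemmas \ref{Lem:Clifford} and \ref{Lem:once} it suffices to bound the cokernel of the first map in \eqref{Eq:MV} from below. Put $a_l=l!\ch_l(\cV'_q)$ and $h=c_1(\mathcal O_B(-1))$. Let $J\subseteq H^*(Y')$ be the ideal generated by $H^{\geq2k}(Y')$ and by the classes $\ch_l(\cV'_i)$ with $i\neq q$ and $l\geq1$. Since $n-m-1\geq2(k-1)$, Lemma \ref{Lem:free} shows that $H^*(Y')/J$ has as a basis the monomials $a_\tau=a_{\tau_1}a_{\tau_2}\cdots$ for the partitions $\tau$ with $|\tau|<k$.

The ring $H^*(B)$ is free over $H^*(Y')$ with basis $1,h,\ldots,h^{m+1}$, and $k\leq m+1$. So the part $T$ of degree $2k$ of $H^*(B)/JH^*(B)$ has the basis
$$a_\tau h^{k-|\tau|}\ ,\qquad |\tau|<k\ .$$
By Lemma \ref{Lem:Hecke}(c), the map $g^*:H^{2k}(E)\to T$ is onto.

We now follow the two summands in \eqref{Eq:MV} to $T$. By Lemma \ref{Lem:Hecke}(b), $H^{2k}(L)$ maps through $H^{2k}(Y')\subseteq J$, so its image is zero. The space $H^{2k}(X)$ maps through $H^{2k}(Y)$, which is spanned by monomials in the $\ch_l(\cV_i)$. By Lemma \ref{Lem:Hecke}(a), a monomial involving a vertex $i\neq q$ goes to zero, while $l!\ch_l(\cV_q)$ goes to $a_l+h^l$. So the image of $H^{2k}(X)$ in $T$ has dimension at most $\pa(k)$. Therefore the cokernel has dimension at least $\dim T-\pa(k)$, as claimed.

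For $k=3$ the bound is $1+1+2-3=1$. With $m=n-5$, condition \eqref{Eq:range} says $n\geq7$ for $p=1$ and $n\geq9$ for $p>1$. The other two conditions then hold as well.
\end{proof}

\begin{example}\label{Ex:B7}
Let $W=B_7$ and $c=(1;2)$. Then $\lambda^0=(-1,2)$, and one reflection gives $\lambda=(1,0)$, $v=(8,7)$ and $q=1$. Here $B$ is a $\PP^3$-bundle over $Y'=Y_\lambda(8,6)$, and $T$ has the basis $a_1^2h,\ a_2h,\ a_1h^2,\ h^3$. The classes coming from $Y$ are spanned by
\begin{align*}
(a_1+h)^3&=3a_1^2h+3a_1h^2+h^3\ ,\\
(a_1+h)(a_2+h^2)&=a_2h+a_1h^2+h^3\ ,\\
a_3+h^3&=h^3\ .
\end{align*}
The element $a_2h$ is not in their span. So $\ch_2(\mathcal K)\,c_1(\mathcal U|_E/\mathcal K)\in H^6(E)$ has nonzero image in $H^7(\cZ_c(B_7))$.
\end{example}

\section{Calogero--Moser spaces with equal parameters}\label{Sec:equal}

Fix $j\in\ZZ/r$, let $\lambda_i=\delta_{ij}$, and put $Z_n=Z_\lambda(n\one)$ for $n \geq 0$. By \eqref{Eq:lambda}, the case $j=0$ corresponds to $c=(1;0,\ldots,0)$, whose restriction to $G(r,r,n)$ is the constant $1$. The case $r=2$, $j=1$ corresponds to the constant parameter $1$ for $B_n$.

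\subsection{The strata}
The set $I=(\ZZ/r)\setminus\{j\}$ is a diagram of type $A_{r-1}$. Let $Q=\ZZ^I$ be its root lattice. Let $\varpi$ be the weight of $\mathfrak{sl}_r$ with $(\varpi,\alpha_i)=\delta_{i0}$ for $i\in I$; it is zero or minuscule. For $\mu=\varpi+\beta\in\varpi+Q$ we set
$$v(\mu)=n\one-\beta\ ,\qquad e(\mu)=\tfrac12\big(|\mu|^2-|\varpi|^2\big)\in\NN\ .$$
Then $N(v(\mu))=n-e(\mu)$ by \eqref{Eq:N}, and $\nu_i(v(\mu))=(\mu,\alpha_i)$ for $i\in I$.

By Lemma \ref{Lem:factors}, for each $M\in Z_n$ the factor $M^\flat$ has dimension $v(\gamma)$ for a dominant weight $\gamma\in\varpi+Q$. The dimension of $M^\flat_i$ is the rank of the matrix of invariant functions given by composing paths $\infty\to i$ with paths $i\to\infty$, so it is lower semicontinuous. We can therefore choose closed subsets
$$\emptyset=X_0\subseteq X_1\subseteq\cdots\subseteq X_{\ell}=Z_n$$
such that each $X_b\setminus X_{b-1}$ is connected and $\gamma$ takes a constant value $\gamma(b)$ on it. With $R_b=\wt(X_b,X_{b-1})$ we have $\wt(Z_n)=\sum_bR_b$.

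For dominant $\gamma,\mu\in\varpi+Q$ let $F_{\gamma,\mu}(t)$ be the Poincar\'e polynomial of $\mathfrak L(\gamma-\mu,\gamma)$, understood to be zero unless $\gamma-\mu\in\NN^I$. We extend this to all $\mu\in\varpi+Q$ by requiring invariance in $\mu$ under the Weyl group $\mathfrak S_r$.

\begin{lemma}\label{Lem:strata}
For all $\mu\in\varpi+Q$ we have $P_{n-e(\mu)}=\sum_bF_{\gamma(b),\mu}\,R_b$.
\end{lemma}

\begin{proof}
Both sides are $\mathfrak S_r$-invariant, so let $\mu$ be dominant. Then $\beta=\mu-\varpi$ lies in $\NN^I$. Adding $\bigoplus_iS_i^{\beta_i}$ does not change the traces of oriented cycles, which generate the invariants. So it defines a closed embedding $Z_\lambda(v(\mu))\to Z_n$, and we get a proper map $\varphi: Y_\lambda(v(\mu))\to Z_n$. By Prop.~\ref{Prop:fibre}, Lemma \ref{Lem:LH} applies to $\varphi$ and each pair $(X_b,X_{b-1})$, with $F=F_{\gamma(b),\mu}$. Now sum over $b$ and use Prop.~\ref{Prop:smooth}.
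\end{proof}

\subsection{The weight polynomial}
Let $\Lambda$ be the dominant weight of level one of $\widehat{\mathfrak{sl}}_r$ with finite part $\varpi$, and let $\delta$ be the null root. We write $[\mu,k]$ for the weight $\Lambda+(\mu-\varpi)-k\delta$. The extremal weights of the irreducible module of highest weight $\Lambda$ are the $[\mu,e(\mu)]$. For dominant $\gamma$, let $D_\gamma$ be the Demazure module generated over $\mathfrak{sl}_r[z]$ by the vector of weight $[\gamma,e(\gamma)]$.

\begin{prop}[Kodera--Naoi \cite{KN}, Chari--Loktev \cite{CL}]\label{Prop:Demazure}
For all $\mu\in\varpi+Q$,
$$F_{\gamma,\mu}(t)=\sum_{k \in \ZZ}\dim (D_\gamma)_{[\mu,\,e(\mu)+k]}\ t^k\ .$$
\end{prop}

Indeed, by \cite{KN} the $2k$-th Betti number of $\mathfrak L(\gamma-\mu,\gamma)$ is the multiplicity of the weight $\mu$ in degree $e(\gamma)-e(\mu)-k$ of the local Weyl module of highest weight $\gamma$. By \cite{CL} this graded module is $D_\gamma$.

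Let $\widehat{\mathfrak S}_r=Q\rtimes \mathfrak S_r$ be the affine Weyl group, and let $\rho$ and $\widehat\rho$ be the finite and affine Weyl vectors. For $\sigma\in\widehat{\mathfrak S}_r$ define $\mu_\sigma$, $k_\sigma$ and $e_\sigma$ by
$$\sigma(\Lambda+\widehat\rho)-\widehat\rho=[\mu_\sigma,k_\sigma]\ ,\qquad e_\sigma=e(\mu_\sigma)\ .$$
The weight $\Lambda+\widehat\rho$ is regular and dominant of level $r+1$. So if $\sigma$ is $\bar\sigma\in \mathfrak S_r$ followed by translation by $\beta \in Q$, then
\begin{equation}\label{Eq:musigma}
\mu_\sigma=\bar\sigma(\varpi+\rho)-\rho+(r+1)\beta\ ,\qquad
k_\sigma=\frac{|\mu_\sigma+\rho|^2-|\varpi+\rho|^2}{2(r+1)}\geq0\ ,
\end{equation}
and $\sgn(\sigma)=\sgn(\bar\sigma)$. The map $\sigma\mapsto\mu_\sigma$ is injective.

\begin{lemma}\label{Lem:inversion}
For each dominant $\gamma \in \varpi+Q$ we have $\sum_{\sigma}\sgn(\sigma)\,t^{e_\sigma-k_\sigma}F_{\gamma,\mu_\sigma}(t)=1$.
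\end{lemma}

\begin{proof}
For a finite linear combination $\psi$ of exponentials of level one weights, put $\mathcal A(\psi)=\sum_\sigma\sgn(\sigma)\,\sigma(e^{\widehat\rho}\psi)$. Let $\alpha$ be an affine simple root with reflection $s$. The Demazure operator $\mathcal D\psi=(\psi-e^{-\alpha}s\psi)/(1-e^{-\alpha})$ has $s$-invariant values, so
$$(1-s)(e^{\widehat\rho}\,\mathcal D\psi)=e^{\widehat\rho}(1-e^{-\alpha})\mathcal D\psi=(1-s)(e^{\widehat\rho}\psi)\ .$$
Hence $\mathcal A(\mathcal D\psi)=\mathcal A(\psi)$. By the Demazure character formula \cite[Thm.~8.2.9]{Kum}, the character of $D_\gamma$ is obtained from $e^\Lambda$ by a sequence of such operators. So $\mathcal A(\ch D_\gamma)=\mathcal A(e^\Lambda)$. Comparing the coefficients at the regular dominant weight $\Lambda+\widehat\rho-l\delta$ gives
$$\sum_\sigma\sgn(\sigma)\dim(D_\gamma)_{[\mu_\sigma,\,k_\sigma+l]}=\delta_{l0}\qquad(l\in\ZZ)\ .$$
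Multiply by $t^l$, sum over $l$, and apply Prop.~\ref{Prop:Demazure}. All sums here are finite.
\end{proof}

\begin{Thm}\label{Thm:weight}
The weight polynomial of $Z_n$ is
$$\wt(Z_n)=\sum_{\sigma\in\widehat{\mathfrak S}_r}\sgn(\sigma)\,t^{e_\sigma-k_\sigma}P_{n-e_\sigma}(t)\ .$$
In particular, its degree in $t$ is at most $n$.
\end{Thm}

\begin{proof}
Insert Lemma \ref{Lem:strata} into the right hand side. By Lemma \ref{Lem:inversion} the result is $\sum_bR_b$. The degree bound follows from $k_\sigma\geq0$ and $\deg P_N\leq N$.
\end{proof}

\begin{example}
Let $r=2$ and $j=0$, so that $Z_n=\cZ_1(D_n)/\mu_2$. The theorem reads
$$\wt(Z_n)=P_n-tP_{n-1}-t^2P_{n-4}+(t^5+t^7)P_{n-9}-\cdots\ .$$
For $n=2,3,4$ this gives
$$1+t+t^2\ ,\qquad 1+t+2t^2+t^3\ ,\qquad 1+t+2t^2+3t^3+2t^4\ .$$
These coefficients are nonnegative, as (COH1) requires. We will see that this is no longer so for large $n$.
\end{example}

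\subsection{The cohomology}
Put $E_n(x)=x^n\,\wt(Z_n)|_{t=1/x}$, a polynomial in $x$. By Theorem \ref{Thm:weight} and \eqref{Eq:P} we have $\sum_nE_n(x)u^n=\Theta(u,x)\Phi(u,x)$, where
$$\Theta(u,x)=\sum_\sigma\sgn(\sigma)\,x^{k_\sigma}u^{e_\sigma}\ ,\qquad
\Phi(u,x)=\prod_{k\geq1}\frac1{(1-xu^k)(1-u^k)^{r-1}}\ .$$
For $0<x\leq1$ both converge on $|u|<1$, and
\begin{equation}\label{Eq:logPhi}
\log\Phi(e^{-z},x)=\sum_{l\geq1}\frac{r-1+x^l}{l\,(e^{lz}-1)}\qquad(\operatorname{Re}z>0)\ .
\end{equation}
Let $A_x=\sum_{l\geq1}(r-1+x^l)/l^2$. It is continuous in $x$, and $A_1=r\pi^2/6$. The point of the next lemma is that the growth rate of $E_n(x)$ drops at $x=1$.

\begin{lemma}\label{Lem:growth}
\begin{enumerate}[(a),leftmargin=*]
\item There is $0<\eta<A_1$ with $E_n(1)=O\big(\exp(2\sqrt{(A_1-\eta)n})\big)$.
\item For fixed $0<x<1$ we have $\log|E_n(x)|\sim2\sqrt{A_xn}$ as $n\to\infty$.
\end{enumerate}
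\end{lemma}

\begin{proof}
(a) By \eqref{Eq:musigma}, the function $e^{-s|\varpi|^2/2}\,\Theta(e^{-s},1)$ is a signed sum of $r!$ series $\sum_\mu e^{-s|\mu|^2/2}$, each taken over a coset of the lattice $(r+1)Q$. By Poisson summation, as $s\to0^+$ each series equals $Cs^{-(r-1)/2}(1+O(e^{-2\eta/s}))$. Here $C$ does not depend on the coset, and $\eta>0$ can be taken as small as we like. The signs add up to zero because $r\geq2$. So $\Theta(e^{-s},1)=O(e^{-\eta/s})$.

By \eqref{Eq:logPhi} we have $\Phi(e^{-s},1)\leq e^{A_1/s}$. For $n \geq 2$ the Euler characteristic $E_n(1)$ counts Calogero--Moser families, so it is nonnegative. Hence $E_n(1)e^{-ns}=O(e^{(A_1-\eta)/s})$, uniformly in $n$. Now take $s=\sqrt{(A_1-\eta)/n}$.

(b) We use Wright's form of the circle method \cite{Wr}. By \eqref{Eq:musigma}, the difference $k_\sigma-e_\sigma/(2r+2)$ is bounded below. So $\Theta(u,x)$ is holomorphic for $|u|<x^{-1/(2r+2)}$, that is, on a neighbourhood of the closed unit disc.

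It is not identically zero. Indeed, $e_\sigma=0$ forces $\mu_\sigma$ into the $\mathfrak S_r$-orbit of $\varpi$. Then $k_\sigma\geq0$ forces $\mu_\sigma=\varpi$, so $\sigma=1$. Thus $\Theta(0,x)=1$, and $\Theta(u,x)$ vanishes at $u=1$ to at most finite order.

Write $\Psi(z)=\Theta(e^{-z},x)\Phi(e^{-z},x)$ and $z=s+iy$, and let $s\to0^+$. In the sector $|y|\leq s$, the transformation law of the Dedekind eta function gives
$$\prod_{k \geq 1}(1-e^{-kz})^{-1}=\sqrt{z/2\pi}\ e^{\pi^2/6z}(1+O(s))\ .$$
The estimate $1/(e^w-1)=1/w-1/2+O(|w|)$ holds on the whole sector. It gives
$$\sum_{l \geq 1}\frac{x^l}{l(e^{lz}-1)}=\frac1z\sum_{l \geq 1}\frac{x^l}{l^2}+\frac12\log(1-x)+O(s)\ .$$
So there are constants $C\neq0$ and $b \in \RR$ with
\begin{equation}\label{Eq:major}
\Psi(z)=Cz^be^{A_x/z}(1+O(s))\qquad\text{for }|y|\leq s\ .
\end{equation}
For $s\leq|y|\leq\pi$ we have $|e^z-1|^2=(e^s-1)^2+4e^s\sin^2(y/2)\geq(1+4/\pi^2)s^2$. We use this for the term $l=1$ of \eqref{Eq:logPhi}, and $|e^{lz}-1|\geq ls$ for the other terms. As $\Theta$ is bounded, we get for some $\eta'>0$
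\begin{equation}\label{Eq:minor}
\Psi(z)=O\big(e^{(A_x-\eta')/s}\big)\qquad\text{for }s\leq|y|\leq\pi\ .
\end{equation}

Now $E_n(x)=\frac1{2\pi}\int_{-\pi}^{\pi}\Psi(z)e^{nz}\,dy$. Take $s=\sqrt{A_x/n}$, so that
$$\frac{A_x}z+nz=\frac{2A_x}s-\frac{A_xy^2}{s^2z}\ .$$
For $|y|\leq s$ the real part of $A_xy^2/(s^2z)$ is at least $A_xy^2/2s^3$. On this range we substitute $y=s^{3/2}\xi$ and apply \eqref{Eq:major} and dominated convergence. The remaining range is negligible by \eqref{Eq:minor}. The result is
$$E_n(x)\sim\frac{C}{2\sqrt{\pi A_x}}\ s^{b+3/2}\,e^{2A_x/s}\ ,$$
and (b) follows.
\end{proof}

\begin{Thm}\label{Thm:equal}
Fix $r\geq2$. Let $W_n=G(r,p,n)$ with the parameter $c=(1;0,\ldots,0)$, which for $p=r$ is the constant $1$. Alternatively, let $r=2$ and $W_n=B_n$ with the constant parameter $c=1$. Then
$$\liminf_{n\to\infty}\frac{\log\dim H^{\odd}(\cZ_c(W_n))}{\sqrt n}\ \geq\ \pi\sqrt{2r/3}\ .$$
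In particular, all three statements of Conjecture \ref{Conj} fail for every sufficiently large $n$.
\end{Thm}

\begin{proof}
By Lemma \ref{Lem:Clifford} and Prop.~\ref{Prop:EG} it is enough to treat $Z_n$. For $0<x<1$ we have $|E_n(x)|\leq\dim H^*(Z_n)$, because the polynomial $E_n$ has the same coefficients as $\wt(Z_n)$. Thus
$$2\dim H^{\odd}(Z_n)=\dim H^*(Z_n)-E_n(1)\geq|E_n(x)|-E_n(1)\ .$$
Choose $x$ so close to $1$ that $A_x>A_1-\eta$. By Lemma \ref{Lem:growth} the limit inferior is at least $2\sqrt{A_x}$. This tends to $2\sqrt{A_1}=\pi\sqrt{2r/3}$ as $x\to1$. The last assertion follows from Lemma \ref{Lem:allfail}.
\end{proof}

\begin{Bem}
For the symmetric groups $G(1,1,n)$ the space $\cZ_c$ is smooth whenever $c\neq0$, so Conjecture \ref{Conj} holds for them. Hence, for fixed $r$ and $p$ and large $n$, the conjecture holds for $G(r,p,n)$ at all parameters if and only if $r=1$. We have not treated the exceptional groups.
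\end{Bem}

Unlike Theorem \ref{Thm:unequal}, the proof of Theorem \ref{Thm:equal} names no particular rank. This leaves the following problem.

\begin{Qu}
What is the smallest $n$ for which $\cZ_1(D_n)$ has odd cohomology?
\end{Qu}

\end{document}
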